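# The product rule for Goodwillie derivatives: arbitrary sources and targets, units, and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Blom proved that Goodwillie derivatives carry pointwise tensor products to Day convolution of right $\partial_*\mathrm{id}$-modules, provided that the target and the stabilization of the source are the same localization of spectra. We prove this for every differentiable source and every stable presentably monoidal target. We show that the product rule characterizes the operad $\partial_*\mathrm{id}$ by a universal property. We also construct a unital product rule for unstable and unpointed targets. Finally, we confirm the suspicion of Blans and Blom that the smash product of spectral Lie algebras has no unit.

## 1. Introduction

We write *category* for $\infty$-category and *2-category* for $(\infty,2)$-category. A category is *differentiable* if it is pointed and presentable and its filtered colimits commute with finite limits. A functor is *finitary* if it preserves filtered colimits, and *reduced* if it preserves the zero object. We write $\mathrm{Fun}^\omega$ for finitary functors and $L\mathrm{Sp}$ for a stable accessible localization of spectra.

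### Previous results

Hahn and Yuan proved a product rule for towers of spectrum-valued functors, without module structures [HY, Theorem 5.10 and Remark 5.11]. Malin obtained a version with module structures when $C$ is compactly generated, $\mathrm{Sp}(C)\simeq L\mathrm{Sp}$, and $\partial_*\mathrm{id}_C$ is levelwise dualizable [Ma]. The strongest result known to me is the following.

**Theorem (Blans–Blom [BB2, Theorem 4.23]).** *If $C$ is differentiable and $\mathrm{Sp}(C)\simeq L\mathrm{Sp}$, then*
$$\partial_*:\mathrm{Fun}^\omega(C,L\mathrm{Sp})\to \mathrm{RMod}_{\partial_*\mathrm{id}_C}(\mathrm{SSeq}(L\mathrm{Sp}))$$
*is symmetric monoidal for the pointwise product and Day convolution.*

For other targets $D$, they differentiate the tensor product of $D$ to obtain a product on bimodules [BB2, Theorem 4.11]. That result concerns only reduced functors, and it is nonunital unless the unit of $D$ is zero. They identify this product with Day convolution only in the case above.

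They point out that there is no obvious unital version for pointed spaces [BB2, after Theorem 4.3]. They also expect that the differentiated product has no unit for unstable $D$, and suspect that the smash product of spectral Lie algebras has none [BB2, Remark 4.22].

### New results

Throughout, $C$ is any differentiable category, and
$$A=\mathrm{Sp}(C),\qquad O=\partial_*\mathrm{id}_C.$$
We let $\mathcal E$ be any $\infty$-operad. If it has several colours, all constructions are applied to each colour. "Monoidal functor" always means strong monoidal.

**Theorem A (product rule).** *Let $B$ be any stable presentably $\mathcal E$-monoidal category. Then*
$$\partial_*:\mathrm{Fun}^\omega(C,B)\to \mathrm{RMod}_{O}(\mathrm{SSeq}(A,B)),\qquad \partial_0F=F(0),$$
*is $\mathcal E$-monoidal for the pointwise product and Day convolution. This structure is natural in $C$ and $B$.*

For example, $C$ may be retractive spaces over any space, modules over any ring spectrum, or augmented algebras over any commutative ring spectrum. The target need not be related to the source.

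The next theorem is new even for $C=\mathcal S_*$ and $B=\mathrm{Sp}$. It says that every operad action on derivatives that is compatible with products is restricted from $O$, in a unique way.

**Theorem B (universality).** *Let $B=L\mathrm{Sp}$, and suppose that $A$ is a dualizable $B$-module in presentable categories. Let*
$$\varphi:\mathrm{Fun}^\omega(C,B)\to\mathrm{SSeq}(A,B)$$
*be the symmetric monoidal functor underlying that of Theorem A. For every algebra $P$ in $\mathrm{SSeq}(A,A)$, restriction of scalars gives an equivalence*
$$\mathrm{Map}_{\mathrm{Alg}}(P,O)\simeq\{\text{symmetric monoidal lifts of }\varphi\text{ to }\mathrm{RMod}_P(\mathrm{SSeq}(A,B))\}.$$

The hypothesis holds throughout the Blans–Blom setting $A\simeq B$, where these algebras are operads in $L\mathrm{Sp}$. It also holds for $B=\mathrm{Sp}$ and every compactly generated $C$. The terms $\partial_n\mathrm{id}_C$ need not be dualizable.

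For an unstable target we record the value $F(0)$ and differentiate at that point. For $d\in D$, let $D_d$ be the pointed category of retraction diagrams $d\to x\to d$. A functor $F:C\to D$ lifts to a reduced functor $\widetilde F:C\to D_{F(0)}$.

**Theorem C (arbitrary targets).** *Let $D$ be a presentable category, possibly unpointed, in which filtered colimits commute with finite limits. There is a cocartesian fibration $J_C(D)\to D$ whose fibre over $d$ is the category of $(\partial_*\mathrm{id}_{D_d},O)$-bimodules vanishing in arity $0$. It has the following properties.*

1. *Every $\mathcal E$-monoidal structure on $D$ with finitary tensor functors induces one on $J_C(D)$, for which*
$$j:\mathrm{Fun}^\omega(C,D)\to J_C(D),\qquad F\mapsto (F(0),\partial_*\widetilde F)$$
*is $\mathcal E$-monoidal. This includes units.*
2. *If $D$ is pointed and its tensor functors are reduced, the fibre over $0$ recovers the product rule of [BB2, Theorem 4.11].*
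3. *If $D$ is stable presentably $\mathcal E$-monoidal, then $j$ is equivalent, as an $\mathcal E$-monoidal functor, to the functor of Theorem A.*

The last theorem shows that bimodules at a single base point cannot replace $J_C(D)$.

**Theorem D (units).** *Let $D$ be differentiable and presentably symmetric monoidal, with $\mathrm{Sp}(D)\simeq L\mathrm{Sp}$. The following are equivalent.*

- (a) *$\partial_n\mathrm{id}_D=0$ for all $n\ge2$.*
- (b) *The nonunital commutative monoid $(\mathrm{Sp}(D),\partial_*\mathrm{id}_D)$ in the Morita 2-category extends to a unital one.*
- (c) *For some differentiable $C$, the induced product on all $(\partial_*\mathrm{id}_D,\partial_*\mathrm{id}_C)$-bimodules has a unit.*
- (d) *The induced product on $\mathrm{Alg}_{\partial_*\mathrm{id}_D}(L\mathrm{Sp})$ has a unit.*

*In particular, the smash product of spectral Lie algebras has no unit.*

The idea of differentiating the tensor product is due to Blans and Blom. To handle units, we show that unreduced functors are obtained from reduced ones by a 2-categorical Kan extension. Theorem B is related to Ching's description of $\partial_*\mathrm{id}$ by natural transformations between derivative functors [Ch]. Its test functors generalize the functors $(\Sigma^\infty)^{\otimes n}$ used in [AC], [Ma] and [BB2, §4.6].

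## 2. Background

We enlarge the universe so that the 2-categories below, other than $\mathrm{Cat}$, are small. We use the following 2-categories.

- $\mathrm{Pr}$ consists of stable presentable categories and colimit-preserving functors.
- $\mathrm{Diff}$ consists of differentiable categories and reduced finitary functors.
- $\mathrm{Diff}^u$ consists of presentable categories whose filtered colimits commute with finite limits, and all finitary functors.

We rely on the following results.

**(R1) Symmetric sequences** ([BB1, §3.2]; [BB2, §§2.1, 2.3]). For $X\in\mathrm{Pr}$, the category $\mathrm{Sym}\,X=\bigoplus_{n\geq 0}X^{\otimes n}_{h\Sigma_n}$ is the cofree cocommutative coalgebra on $X$ in $\mathrm{Pr}$. Let $\mathbf S$ be the full sub-2-category of coalgebras on these objects, with $\mathrm{Sym}\,X$ denoted by $X$. Then
$$\mathbf S(X,B)=\mathrm{SSeq}(X,B)=\mathrm{Fun}^L(\mathrm{Sym}\,X,B).$$
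A sequence $M$ consists of symmetric functors $M_n:X^n\to B$ preserving colimits in each variable. It is *positive* if $M_0=0$. Positive sequences form a sub-2-category $\mathbf S_{\ge1}$. The identity sequence is denoted by $I$. For positive $N$, composition is a sum over partitions:
$$(M\circ N)_S=\bigoplus_{\pi\in\mathrm{Part}(S)}M_\pi\circ(N_T)_{T\in\pi}.$$
The 2-functor $\Lambda=\mathbf S(0,-)$ satisfies
$$\Lambda B=B,\qquad \Lambda_M(x)=\bigoplus_n M_n(x,\dots,x)_{h\Sigma_n}.$$
Thus it maps $\mathbf S$ to $\mathrm{Diff}^u$, and $\mathbf S_{\ge1}$ to $\mathrm{Diff}$.

Since $\mathrm{Sym}$ takes finite products to tensor products, $\mathrm{SSeq}(X_1\times\dots\times X_r,B)$ is the product of its parts of each *multidegree* in $\mathbb N^r$. In particular, maps between sequences of different multidegrees vanish.

**(R2) The Morita 2-category** ([BB2, 2.13, 2.17, 2.18, 3.11]). The objects of $\mathrm{Mor}$ are pairs $(X,P)$, with $P$ an algebra in $\mathrm{SSeq}(X,X)$. Its morphisms are bimodules. Composition is the relative composition product, computed by the bar construction, and it preserves colimits in the left variable. The assignment $B\mapsto(B,I)$ embeds $\mathbf S$ fully faithfully and preserves finite products. We write $\mathrm{Mor}_{\ge1}(-,-)$ for the positive bimodules.

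**(R3) The chain rule** ([BB1, Theorem 4.4.7]; [BB2, 2.41, 2.42, 3.9]). There is a finite-product-preserving 2-functor $\partial:\mathrm{Diff}\to\mathrm{Mor}$ with $\partial C=(A,O)$. It sends a functor to its derivatives, which are positive. Moreover:

- The unit $I\to O$ is an equivalence in arity $1$.
- The adjunction $\Sigma^\infty\dashv\Omega^\infty$ lies in $\mathrm{Diff}$, and the derivatives of both functors have underlying sequence $I$.
- There is an equivalence $O\simeq\mathrm{Cobar}\,\partial_*(\Sigma^\infty\Omega^\infty)$.
- If $F$ preserves finite limits, then $\partial_*F$ is the free right module on $\partial_1F$.

**(R4) Derivatives of power series** ([BB2, Proposition 2.24 and Appendix A]). The 2-functor $\partial\Lambda:\mathbf S_{\ge1}\to\mathrm{Mor}$ is equivalent to the inclusion, by an equivalence that is the identity on objects.

**(R5) Weighted colimits** ([Hi], [He], [GHN]). For a 2-functor $R:\mathcal X\to\mathrm{Cat}$, the weighted colimit $W\star R$ preserves weighted colimits in the presheaf $W$, and $\mathcal X(-,x)\star R=R(x)$. Restriction along $i:\mathcal X\to\mathcal Y$ has a left adjoint, given by
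$$(i_!R)(y)=\mathcal Y(i-,y)\star R.$$
The total category of the cocartesian fibration classified by $T:K\to\mathrm{Cat}$ is the lax colimit of $T$, that is, its colimit weighted by $k\mapsto K_{k/}$.

Finally, finite-product-preserving 2-functors preserve $\mathcal E$-monoids, and a natural transformation between two such functors gives a map of monoids. In particular, a monoid $Y$ in $\mathcal X$ gives a *pointwise* monoidal structure on each $\mathcal X(X,Y)$, and precomposition functors are monoidal.

## 3. Stable targets

### 3.1 Day convolution

The tensor product of cocommutative coalgebras in $\mathrm{Pr}$ is their cartesian product, by the dual of [HA, Proposition 3.2.4.7]. The forgetful 2-functor is symmetric monoidal, so its right adjoint $\mathrm{Sym}$ is lax symmetric monoidal.

An $\mathcal E$-algebra $B$ in $\mathrm{Pr}$ therefore gives an $\mathcal E$-monoid $B^\sharp$ in $\mathbf S$, and the counit $\mathrm{Sym}\,B\to B$ is a map of $\mathcal E$-algebras. Each $r$-ary operation of $B^\sharp$ is the corresponding operation of $B$, placed in multidegree $(1,\dots,1)$.

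The pointwise structure on $\mathbf S(X,B^\sharp)$ is convolution with respect to the diagonal of $\mathrm{Sym}\,X$, and that diagonal is its comultiplication. Hence the equivalence
$$\mathbf S(X,B^\sharp)\to\mathrm{Fun}^L(\mathrm{Sym}\,X,\mathrm{Sym}\,B)\to\mathrm{Fun}^L(\mathrm{Sym}\,X,B)$$
is a composite of $\mathcal E$-monoidal functors, where the last two categories carry convolution. For a binary operation this is the usual Day convolution:
$$(M\circledast N)_S(x_S)=\bigoplus_{S=S'\sqcup S''}M_{S'}(x_{S'})\otimes N_{S''}(x_{S''}).$$
Taking $X=0$ gives an equivalence of $\mathcal E$-monoidal categories
$$\Lambda(B^\sharp)\simeq B.\tag{1}$$

Following [BB2, Definition 4.16], we define Day convolution on
$$\mathrm{RMod}_P(\mathrm{SSeq}(X,B))=\mathrm{Mor}((X,P),B^\sharp)$$
to be the pointwise structure. The free–forgetful adjunction is induced by an adjunction in $\mathrm{Mor}$. It is therefore an adjunction of monoidal functors, and this product lifts $\circledast$.

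For $B=L\mathrm{Sp}$, the monoid $B^\sharp$ is the one used by Blans and Blom. This follows from [BB2, 4.18 and 4.20] and uniqueness of units [HA, Corollary 5.4.4.7].

### 3.2 Translations

For $b\in B$, let $t_b=b\oplus I\in\mathbf S(B,B)$, with $b$ in arity $0$. This is functorial in $b$, and $\Lambda_{t_b}(x)=b\oplus x$.

**Lemma 3.1.** *For $B\in\mathrm{Pr}$, the following functors are equivalences:*
$$B\times\mathrm{Diff}(C,B)\to\mathrm{Fun}^\omega(C,B),\qquad (b,F)\mapsto\Lambda_{t_b}\circ F,$$
$$B\times\mathrm{Mor}_{\ge1}(\partial C,B)\to\mathrm{Mor}(\partial C,B),\qquad(b,M)\mapsto t_b\circ M.$$

*Proof.* Let $H$ be either $\mathrm{Fun}^\omega(-,B)$ or $\mathrm{Mor}(\partial-,B)$. It is a 2-functor on $\mathrm{Diff}^{op}$ with stable values, and $H(0)=B$.

The functors $p:C\to0$ and $z:0\to C$ are adjoint on both sides. We have $pz=\mathrm{id}$, and the composite $zp\to\mathrm{id}_C\to zp$ is invertible. It follows that $p^*$ is fully faithful, with $z^*$ as an adjoint on both sides, and that $p^*z^*Y$ is a natural retract of $Y$ with complement in $\ker z^*$. By adjunction, there are no nonzero maps in either direction between the image of $p^*$ and $\ker z^*$. So
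$$B\times\ker z^*\to H(C),\qquad (b,Y)\mapsto p^*b\oplus Y$$
is an equivalence.

In the first case, $z^*F=F(0)$. In the second, $z^*M=M\circ_O0=M_0$, because $O\circ0=0$ makes the bar construction constant. This identifies the kernels. Finally, composition is additive in the left variable, so postcomposition with $t_b$ sends $Y$ to $p^*b\oplus Y$. ∎

**Lemma 3.2.** *Let $H:\mathbf S\to\mathrm{Cat}$ and $R:\mathbf S_{\ge1}\to\mathrm{Cat}$ be 2-functors, and let $\beta:R\to H|_{\mathbf S_{\ge1}}$ be a natural transformation. Suppose that for every $B$ the functor*
$$B\times R(B)\to H(B),\qquad(b,Y)\mapsto H(t_b)(\beta Y)$$
*is an equivalence. Then $\beta$ exhibits $H$ as the left Kan extension of $R$ along the inclusion $\iota:\mathbf S_{\ge1}\to\mathbf S$.*

*Proof.* Postcomposition with translations defines a map of presheaves
$$B\times\mathbf S_{\ge1}(-,B)\to\mathbf S(\iota-,B).$$
It is an equivalence by Lemma 3.1, applied with stable source. By (R5), we get $(\iota_!R)(B)\simeq B\times R(B)$. Under this equivalence, the map $\iota_!R\to H$ adjoint to $\beta$ is the displayed functor. ∎

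### 3.3 Proof of Theorem A

We prove a chain rule with no reducedness assumption, in which the outer functor is a power series.

**Proposition 3.3.** *The derivative functors, with $\partial_0F=F(0)$, assemble into a natural transformation*
$$\partial_*:\mathrm{Fun}^\omega(C,\Lambda-)\to\mathrm{Mor}(\partial C,-)$$
*of 2-functors $\mathbf S\to\mathrm{Cat}$. It is natural in $C\in\mathrm{Diff}$.*

*Proof.* By (R3) and (R4), there is a natural transformation on $\mathbf S_{\ge1}$,
$$\mathrm{Diff}(C,\Lambda-)\xrightarrow{\ \partial\ }\mathrm{Mor}_{\ge1}(\partial C,\partial\Lambda-)\simeq\mathrm{Mor}_{\ge1}(\partial C,-).\tag{2}$$
Apply $\iota_!$. By Lemmas 3.1 and 3.2, the result has the required source and target. Every step is natural in $C$.

For reduced $F$, naturality with respect to $t_b$ shows that $b\oplus F$ is sent to $b\oplus\partial_*F$. Every finitary functor has this form, and adding a constant does not change the positive derivatives. So the components are the derivative functors. ∎

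Both 2-functors in Proposition 3.3 preserve finite products. Evaluating the transformation on $B^\sharp$ therefore gives an $\mathcal E$-monoidal functor. By (1), its source is $\mathrm{Fun}^\omega(C,B)$ with the pointwise structure. By §3.1, its target carries Day convolution. Since $B\mapsto B^\sharp$ is functorial, this proves Theorem A. ∎

## 4. Universality

Assume the hypotheses of Theorem B, and put
$$\mathcal W=\mathrm{Fun}^\omega(C,B),\qquad \mathcal V=\mathrm{SSeq}(A,B),\qquad\mathcal M=\mathrm{RMod}_O(\mathcal V).$$
Let $U:\mathcal M\to\mathcal V$ be the forgetful functor, so that $\varphi=U\partial_*$.

Let $\mathcal V_n$ be the category of functors $A^n\to B$ that preserve colimits in each variable. Thus $\mathcal V_0=B$ and $\mathcal V=\prod_n\mathcal V_n^{h\Sigma_n}$. Define
$$q_n:\mathcal M\to\mathcal V_n,\qquad q_nM=(M\circ_O\partial_*\Omega^\infty)_n,$$
$$\Phi_n:\mathcal V_n\to\mathcal W,\qquad (\Phi_nL)(x)=L(\Sigma^\infty x,\dots,\Sigma^\infty x).$$

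**Lemma 4.1.** *The functor $\partial_*\Phi_n$ is right adjoint to $q_n$. Moreover, for all $F\in\mathcal W$ and $L\in\mathcal V_n$, the map*
$$\mathrm{Map}(F,\Phi_nL)\to\mathrm{Map}(\partial_*F,\partial_*\Phi_nL)$$
*is an equivalence.*

*Proof.* Lemma 3.1 settles the case $n=0$. For $n\geq1$, it lets us assume that $F$ is reduced.

Let $\sigma:A^n\to A$ be the direct sum functor. The functor $g=(\Sigma^\infty,\dots,\Sigma^\infty):C\to A^n$ has right adjoint $h=\Omega^\infty\sigma$ in $\mathrm{Diff}$, and $\Phi_nL=Lg$. Since $\partial$ is a 2-functor, we have compatible equivalences
$$\mathrm{Map}(F,Lg)\simeq\mathrm{Map}(Fh,L),\qquad \mathrm{Map}(M,\partial_*(Lg))\simeq\mathrm{Map}(M\circ_O\partial_*h,\partial_*L).$$

Let $L^\flat$ be the sequence given by $L$ in multidegree $(1,\dots,1)$. Then $L=\Lambda_{L^\flat}$, so (R4) gives $\partial_*L\simeq L^\flat$, naturally in $L$. The component of $M\circ_O\partial_*h$ in that multidegree is $q_nM$. This proves the first assertion.

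For the second, it suffices to show that
$$\mathrm{Map}(H,L)\to\mathrm{Map}(\partial_*H,L^\flat)\tag{3}$$
is an equivalence for every reduced finitary $H:A^n\to B$. Split off the value at zero in each variable in turn. This writes $H$ as a finite sum of one functor that is reduced in every variable and functors that are independent of some variable.

If $H$ is independent of some variable, both sides of (3) are contractible.

If $H$ is reduced in every variable, then $P_nH$ is its multilinearization [HA, §6.1.3]. It is finitary, so it lies in $\mathcal V_n$. The map $H\to P_nH$ induces equivalences on both sides of (3), because $L$ is $n$-excisive and $L^\flat$ has arity $n$. We may thus assume $H\in\mathcal V_n$. Then (3) is an equivalence because $L\mapsto L^\flat$ is fully faithful. ∎

Call a functor $\Psi$ from $\mathcal M^r$ to a stable category *determined* if, for every functor $\Theta$ with the same source and target, restriction
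$$\mathrm{Nat}(\Theta,\Psi)\to\mathrm{Nat}(\Theta\,\partial_*^{\times r},\Psi\,\partial_*^{\times r})$$
is an equivalence. The determined functors with a given target form a stable subcategory.

**Lemma 4.2.** *For every $S\subseteq\{1,\dots,r\}$, the functor*
$$\Psi_S:\mathcal M^r\to\mathcal V,\qquad(M_1,\dots,M_r)\mapsto\mathop{\circledast}_{s\in S}UM_s$$
*is determined.*

*Proof. Step 1.* Fix $N$, and put
$$q=(q_0,\dots,q_N)^{\times r},\qquad \Phi=(\Phi_0\oplus\dots\oplus\Phi_N)^{\times r}.$$
Lemma 4.1 gives adjunctions $q\dashv\partial_*^{\times r}\Phi$ and $q\,\partial_*^{\times r}\dashv\Phi$ with the same counit. If $\Psi=\Psi'q$, these adjunctions compatibly identify both sides of the restriction map with $\mathrm{Nat}(\Theta\,\partial_*^{\times r}\Phi,\Psi')$. So every functor that factors through $q$ is determined.

*Step 2.* We claim that $M\mapsto M_n$ lies in the stable subcategory of $\mathrm{Fun}(\mathcal M,\mathcal V_n)$ generated by functors that factor through $(q_0,\dots,q_n)$. We use induction on $n$, starting from $M_0=q_0M$.

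The object $q_nM$ is the realization of a bar construction with $s$-simplices $(M\circ O^{\circ s})_n$. By (R1), this term is a sum over chains $\pi_0\le\dots\le\pi_s$ of successively coarser partitions of $\{1,\dots,n\}$, with $\pi_0$ discrete. Since $I\to O$ is an equivalence in arity $1$, the degenerate summands are those with a repeated partition.

Hence the skeletal filtration is finite and natural in $M$, and its bottom stage is $M_n$. Each higher layer is a finite sum of shifts of terms obtained from some $M_k$, with $k<n$, by substituting fixed multilinear functors built from $O$. Each such substitution is an exact functor $\mathcal V_k\to\mathcal V_n$. The claim follows by induction.

*Step 3.* The component of $\Psi_S$ in $\mathcal V_n$ is a finite sum of tensor products of functors $(M_s)_{n_s}$. Tensor products are exact in each variable, so this component is determined by Steps 1 and 2. Since $\mathcal V=\prod_n\mathcal V_n^{h\Sigma_n}$, and mapping spaces in a limit of categories are limits of mapping spaces, $\Psi_S$ is determined. ∎

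**Proof of Theorem B.** Regard symmetric monoidal categories as functors $\mathrm{Fin}_*\to\mathrm{Cat}$. The end formula for natural transformations [GHN, §5] gives
$$\mathrm{Fun}^\otimes(\mathcal X,\mathcal Y)\simeq\lim_{\alpha:\langle r\rangle\to\langle k\rangle}\mathrm{Fun}(\mathcal X^r,\mathcal Y^k),\tag{4}$$
where the limit is over the twisted arrow category. For $U:\mathcal M\to\mathcal V$, the coordinates of the component at $\alpha$ are the functors $\Psi_{\alpha^{-1}(i)}$. By Lemma 4.2, restriction is therefore an equivalence
$$\mathrm{Map}_\otimes(\Theta,U)\simeq\mathrm{Map}_\otimes(\Theta\partial_*,\varphi)\tag{5}$$
for every symmetric monoidal $\Theta:\mathcal M\to\mathcal V$.

The monoidal category $\mathrm{SSeq}(A,A)$ acts on $\mathcal V$ from the right, through the colimit-preserving symmetric monoidal functors $X^*=(-)\circ X$. We claim that $X\mapsto X^*$ is fully faithful.

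Since $A$ is dualizable over $B$, the $B$-linear dual $\mathcal V$ of the cofree coalgebra on $A$ is the free commutative $B$-algebra on $A^\vee=\mathrm{Fun}^L(A,B)$. See [BB2, Lemma 2.49 and the proof of Proposition 4.14]. Also, $B$ is idempotent in $\mathrm{Pr}$ [BB2, Proposition 2.45], so $B$-linearity is automatic. Thus
$$\mathrm{Fun}^{L,\otimes}(\mathcal V,\mathcal V)\simeq\mathrm{Fun}^L(A^\vee,\mathcal V)\simeq\mathrm{Fun}^L(\mathrm{Sym}\,A,A^{\vee\vee})\simeq\mathrm{SSeq}(A,A).$$
The restriction of $X^*$ to $A^\vee$ is $\ell\mapsto\ell\circ X$, so this equivalence sends $X^*$ to $X$. This proves the claim.

Now use the claim, the monoidal adjunction $\mathrm{free}\dashv U$, and (5), in that order:
$$\mathrm{Map}(X,O)\simeq\mathrm{Map}_\otimes(X^*,U\circ\mathrm{free})\simeq\mathrm{Map}_\otimes(X^*U,U)\simeq\mathrm{Map}_\otimes(X^*\varphi,\varphi).$$
The composite sends $X\to O$ to the action map $X^*\varphi\to O^*\varphi\to\varphi$. So the action exhibits $O$ as the endomorphism object of $\varphi$ in the right-tensored category $\mathrm{Fun}^\otimes(\mathcal W,\mathcal V)$. By the universal property of endomorphism algebras [HA, §4.7.1], $\mathrm{Map}_{\mathrm{Alg}}(P,O)$ is the space of right $P$-module structures on $\varphi$.

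Finally, $\mathrm{RMod}_P(\mathcal V)$ is the category of algebras for the monad $P^*$, and its free–forgetful adjunction consists of symmetric monoidal functors. Forming algebras over a monad commutes with functor categories and with limits. Hence (4) gives
$$\mathrm{Fun}^\otimes(\mathcal W,\mathrm{RMod}_P(\mathcal V))\simeq\mathrm{RMod}_P(\mathrm{Fun}^\otimes(\mathcal W,\mathcal V)).$$
Taking fibres over $\varphi$ proves the theorem. ∎

## 5. Arbitrary targets

Let $i:\mathrm{Diff}\to\mathrm{Diff}^u$ be the inclusion. Define
$$R_C=\mathrm{Mor}_{\ge1}(\partial C,\partial-):\mathrm{Diff}\to\mathrm{Cat},\qquad J_C=i_!R_C:\mathrm{Diff}^u\to\mathrm{Cat}.$$
Write $\eta:R_C\to J_Ci$ for the unit. By the Yoneda lemma, the object $\eta(O)\in J_C(C)$ determines a natural transformation
$$j:\mathrm{Fun}^\omega(C,-)\to J_C.$$
Its restriction to $\mathrm{Diff}(C,-)$ is $\eta\circ\partial$, since both send $\mathrm{id}_C$ to $\eta(O)$.

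For $D\in\mathrm{Diff}^u$, each $D_d$ is pointed and presentable. The forgetful functor $u_d:D_d\to D$ creates filtered colimits and pullbacks, so $D_d$ is differentiable. The category $\mathrm{Ret}(D)$ of all retraction diagrams is a cocartesian fibration over $D$, with fibres $D_d$. Its transport functors are given by pushout and are left adjoints. It therefore defines a functor $D\to\mathrm{Diff}$, $d\mapsto D_d$.

A finitary functor $G:D\to D'$ induces reduced finitary functors $G_d:D_d\to D'_{Gd}$.

**Lemma 5.1.** *The category $J_C(D)$ is the total category of the cocartesian fibration classified by $d\mapsto R_C(D_d)$. Under this identification,*
$$j(F)=(F(0),\partial_*\widetilde F),\qquad J_C(G)(d,M)=(Gd,R_C(G_d)M).$$
*If $G$ preserves pushouts, then $J_C(G)$ lies over $G$, preserves cocartesian edges, and is given by $R_C(G_d)$ on fibres.*

*Proof.* The forgetful functor $u:\mathrm{Ret}(D)\to D$, sending $d\to x\to d$ to $x$, is a lax cocone with finitary legs $u_d$. It induces a map of presheaves on $\mathrm{Diff}$,
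$$\operatorname*{laxcolim}_{d\in D}\mathrm{Diff}(-,D_d)\to\mathrm{Diff}^u(i-,D).\tag{6}$$

Evaluate at $C'\in\mathrm{Diff}$. By (R5), the source is the category of retraction diagrams
$$\mathrm{const}_d\to F\to\mathrm{const}_d$$
in which $F:C'\to D$ is finitary and $d\to F(0)$ is invertible. The map (6) remembers $F$.

Since $C'$ is pointed, evaluation at $0$ is both left and right adjoint to the fully faithful functor $\mathrm{const}$. A retraction diagram as above is therefore the same datum as $F$ together with a retraction diagram $d\to F(0)\to d$ consisting of equivalences. Hence (6) is an equivalence, with inverse $F\mapsto(F(0),\widetilde F)$.

Applying $(-)\star R_C$ gives
$$J_C(D)\simeq\operatorname*{laxcolim}_{d\in D}R_C(D_d),$$
and $(d,M)$ corresponds to $J_C(u_d)(\eta M)$. The two formulas follow from $F=u_{F(0)}\widetilde F$ and $Gu_d=u_{Gd}G_d$.

If $G$ preserves pushouts, then $\mathrm{Ret}(G)$ preserves cocartesian edges and commutes with $u$. So (6) is natural for such $G$, which gives the last assertion. ∎

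**Lemma 5.2.** *The 2-functors $R_C$ and $J_C$ preserve finite products.*

*Proof.* By (R3), $\mathrm{Mor}(\partial C,\partial-)$ preserves finite products. A product projection preserves finite limits, so its derivatives form the free right module on the projection between stabilizations. It therefore acts on underlying sequences by that projection. Thus a bimodule with values in a product is positive exactly when its components are. This proves the assertion for $R_C$.

Projections also preserve pushouts. By Lemma 5.1, the functor
$$J_C(D\times D')\to J_C(D)\times J_C(D')$$
lies over $D\times D'$ and preserves cocartesian edges. On fibres it is the equivalence
$$R_C(D_d\times D'_{d'})\to R_C(D_d)\times R_C(D'_{d'}).$$
Hence it is an equivalence. Finally, $J_C(*)=R_C(0)=*$. ∎

**Proof of Theorem C.** Lemma 5.1 gives the fibration and the formula for $j$.

(1) The monoidal structure makes $D$ an $\mathcal E$-monoid in $\mathrm{Diff}^u$. Units cause no difficulty, since every functor $*\to D$ is finitary. By Lemma 5.2, $j$ is a transformation between finite-product-preserving 2-functors. Evaluate it on this monoid.

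(2) If $D$ is pointed, then $D_0=D$, and $\eta$ is the inclusion of the fibre over $0$. For a monoid in $\mathrm{Diff}$, the natural transformation $\eta$ gives a monoidal functor, and $j$ restricts to $\eta\circ\partial$. The monoidal structure on $\partial$ here is by definition that of [BB2, Theorem 4.11].

(3) For $B\in\mathrm{Pr}$, Lemma 3.1 shows that translations give an equivalence of weights
$$B\times\mathrm{Diff}(-,B)\simeq\mathrm{Diff}^u(i-,B).$$
Hence they give an equivalence $B\times R_C(B)\simeq J_C(B)$. By Lemma 3.2 and (R4),
$$J_C\Lambda\simeq\iota_!(R_C\Lambda)\simeq\mathrm{Mor}(\partial C,-)$$
as 2-functors on $\mathbf S$.

Under this equivalence, both $j$ and the transformation of Proposition 3.3 extend (2). They agree, because their common source is a left Kan extension from $\mathbf S_{\ge1}$. Evaluating on $D^\sharp$ finishes the proof. ∎

Explicitly, for a symmetric monoidal $D$, the unit of $J_C(D)$ is $(\mathbf 1_D,0)$, and
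$$(d,M)\otimes(d',M')=\bigl(d\otimes d',\ \partial_*(\otimes_{(d,d')})\circ(M,M')\bigr),$$
with composition taken in $\mathrm{Mor}$. For pointed spaces under smash product, the unit is $(S^0,0)$.

## 6. When the bimodule product has a unit

We now prove Theorem D. A *unit* for a nonunital symmetric monoidal category is an object $u$ with $u\otimes(-)\simeq\mathrm{id}$. If one exists, the structure extends uniquely to a unital one. A nonunital monoidal functor that preserves such an object extends to a unital one [HA, Corollary 5.4.4.7].

Put $B=\mathrm{Sp}(D)=D\otimes\mathrm{Sp}$, so that $\Sigma^\infty:D\to B$ is symmetric monoidal. Since $L\mathrm{Sp}$ is idempotent in $\mathrm{Pr}$, every functor $L\mathrm{Sp}^n\to L\mathrm{Sp}$ preserving colimits in each variable has the form
$$(x_1,\dots,x_n)\mapsto E\otimes x_1\otimes\dots\otimes x_n.\tag{7}$$
Applying this to the product of $B$ shows that the unit of $B$ corresponds to an invertible object of $L\mathrm{Sp}$. After twisting the equivalence by its inverse, we may assume that $B=L\mathrm{Sp}$ as a symmetric monoidal category [HA, Proposition 4.8.2.9].

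By (1) and (R4), $\partial B\simeq B^\sharp$ as nonunital monoids. So $\partial_*\Sigma^\infty:\partial D\to B^\sharp$ is a map of nonunital monoids in $\mathrm{Mor}$.

**(a)⇒(b).** Under (a), $\partial_*\mathrm{id}_D\simeq I$. The map $\partial_*\Sigma^\infty$ has underlying sequence $I$, so it is an equivalence. The monoid $B^\sharp$ is unital.

**(b)⇒(c).** The pointwise structure induced by a unital monoid is unital.

**(c)⇒(d).** Precomposition along $0\to C$ and $C\to0$ gives a nonunital monoidal functor
$$z^*:\mathrm{Mor}(\partial C,\partial D)\to\mathrm{Mor}(0,\partial D)=\mathrm{Alg}_{\partial_*\mathrm{id}_D}(B)$$
with a section $p^*$. If $u$ is a unit in the source, then $z^*u\otimes X\simeq z^*(u\otimes p^*X)\simeq X$, naturally in $X$.

**(d)⇒(a).** Put $Q=\partial_*(\Sigma^\infty\Omega^\infty)$. Since $\partial_*\mathrm{id}_D\simeq\mathrm{Cobar}\,Q$, it suffices to show that $Q_n=0$ for $n\ge2$. Fix such an $n$, and write $Q_n$ in the form (7), with coefficient $E$. We show that $E=0$. All equations between maps below are in the homotopy category.

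*Step 1: a comonad.* Apply $\mathrm{Mor}(0,\partial-)$ to $\Sigma^\infty\dashv\Omega^\infty$. We obtain an adjunction $\mathrm{cot}\dashv\mathrm{triv}$ between $\mathrm{Alg}_{\partial_*\mathrm{id}_D}(B)$ and $B$, in which $\mathrm{cot}$ is nonunital monoidal. Its comonad is
$$K=\Lambda_Q=\bigoplus_{m\ge1}K_m,$$
decomposed by arity.

Let $u$ be the unit, and let $X$ be the free algebra on $\mathbf 1$. Since $\mathrm{cot}\,X\simeq\mathbf 1$, we have
$$\mathrm{cot}\,u\simeq\mathrm{cot}(u\otimes X)\simeq\mathbf 1.$$
So $\mathrm{cot}$ is unital monoidal and $K$ is lax monoidal, with structure maps
$$\mu:Kx\otimes Ky\to K(x\otimes y),\qquad e:\mathbf 1\to K\mathbf 1.$$
The map $e$ is the coaction on the $K$-coalgebra $\mathrm{cot}\,u\simeq\mathbf 1$.

Call a natural transformation *graded* if it is obtained by applying $\Lambda$ to a map of sequences. Both $\mu$ and the comultiplication of $K$ are graded. Indeed, they are built from the binary monoidal constraint of $\partial_*\Sigma^\infty$ and the adjunction $\partial_*\Sigma^\infty\dashv\partial_*\Omega^\infty$. These data lie in $\mathrm{Mor}$, and $\mathbf S$ is full in $\mathrm{Mor}$.

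*Step 2: a unital multiplication on $E$.* Decompose by multidegree:
$$K(x_1\oplus\dots\oplus x_n)=\bigoplus_\alpha K_\alpha(x_1,\dots,x_n).$$
The summand for $\vec1=(1,\dots,1)$ is $E\otimes x_1\otimes\dots\otimes x_n$. Composing $\mu$ with the projection onto diagonal terms gives a graded transformation
$$K\Bigl(\bigoplus_i x_i\Bigr)\otimes K\Bigl(\bigoplus_i y_i\Bigr)\to K\Bigl(\bigoplus_i x_i\otimes y_i\Bigr).$$
Its component
$$K_\alpha(x)\otimes K_\beta(y)\to K_{\vec1}(x_1\otimes y_1,\dots,x_n\otimes y_n)$$
has source of multidegree $(\alpha,\beta)$ and target of multidegree $(\vec1,\vec1)$. So it vanishes unless $\alpha=\beta=\vec1$.

Set all variables equal to $\mathbf 1$. The object $\mathbf 1^{\oplus n}$ has a coordinatewise multiplication, with the diagonal $\delta$ as its unit. Therefore $K(\mathbf 1^{\oplus n})$ has a multiplication with two-sided unit $K(\delta)e$.

Let $\pi:K(\mathbf 1^{\oplus n})\to E$ be the projection onto the $\vec1$-summand. Let $\nu:E\otimes E\to E$ be the corresponding component of the multiplication. The vanishing just proved says that $\pi$ is multiplicative. Since $\pi$ has a section, the map
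$$v=\pi K(\delta)e:\mathbf 1\to E$$
is a two-sided unit for $\nu$.

*Step 3: a map into an infinite sum.* Put $T(x)=E\otimes x^{\otimes n}$. Let $t:K\to T$ be the graded transformation given by the diagonal followed by projection:
$$K(x)\to K(x^{\oplus n})\to T(x).$$
Then $t_{\mathbf 1}e=v$. For $k\ge1$, let $\theta_k$ be the composite
$$K\to K^{\circ k}\xrightarrow{t^{\circ k}}T^{\circ k},$$
where the first map is iterated comultiplication. It is graded and its target has arity $n^k$. Hence it factors through the projection $K\to K_{n^k}$, by a map $\theta_k':K_{n^k}\to T^{\circ k}$.

Put $v_k=(\theta_k)_{\mathbf 1}e$. Coassociativity of the coaction $e$ and naturality of $t$ give
$$v_1=v,\qquad v_k=T(v_{k-1})\circ v=v\otimes v_{k-1}^{\otimes n}.$$
Thus $v_k=v^{\otimes N_k}$, where $N_k=1+n+\dots+n^{k-1}$. Any iterated multiplication $\nu_k:E^{\otimes N_k}\to E$ satisfies $\nu_kv_k=v$.

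Let $Z=\bigoplus_{k\ge1}E$. Since $n\geq2$, the integers $n^k$ are distinct. Define $K\mathbf 1\to Z$ by sending $K_{n^k}\mathbf 1$ to the $k$-th summand through $\nu_k\theta'_k$, and all other summands to zero. Precomposing with $e$ gives a map
$$\varepsilon:\mathbf 1\to Z\qquad\text{with}\qquad \mathrm{pr}_k\,\varepsilon=v\ \text{ for all }k.$$

*Step 4: an Eilenberg swindle.* Give $Z$ the multiplication that is $\nu$ on each summand and zero between distinct summands. Any map $\mathbf 1\to Z$ whose components all equal $v$ is a two-sided unit. Indeed, multiplication by it on either side restricts on each summand to the inclusion of that summand, so it is the identity of $Z$. Two-sided units are unique, so there is at most one such map.

Let $s:Z\to Z$ shift the summands up by one. All components of $\mathrm{in}_1v+s\varepsilon$ equal $v$. Hence
$$\varepsilon=\mathrm{in}_1v+s\varepsilon.$$
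Applying the fold map $\nabla:Z\to E$ gives $\nabla\varepsilon=v+\nabla\varepsilon$, so $v=0$. Therefore $\mathrm{id}_E=\nu(v\otimes\mathrm{id}_E)=0$, and $E=0$. This proves (a).

**Spectral Lie algebras.** Take $D=(\mathcal S_*,\wedge)$. Then $\partial_*\mathrm{id}_D$ is the spectral Lie operad [BB2, Theorem 5.6], whose second term is nonzero. The 2-functor $\mathrm{Mor}(0,\partial-)$ preserves colimits and finite limits on mapping categories [BB2, Corollary 3.4]. So the induced product of two Lie algebras is the cofibre of $X\sqcup Y\to X\times Y$, which is the smash product of Blans and Heuts [BH]. Since (a) fails, this product has no unit. ∎

Connective spectra form an unstable category satisfying (a), since their identity functor is excisive. So for categories whose stabilization is a localization of spectra, the expectation in [BB2, Remark 4.22] holds exactly when the identity has a nonzero higher derivative.
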